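\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Ld}{\mathcal{L}^{d}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\PR}{PR_L(\Omega)}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[$\Gamma$-compactness on piecewise rigid functions]{Functionals defined on piecewise rigid functions:\\ $\Gamma$-compactness in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study surface energies on maps which are affine on each set of a Caccioppoli partition, with gradient in a prescribed set $L$. We prove that, in every dimension, $\Gamma$-limits of such energies are again surface integrals, with a density given by a cell formula. The densities are only assumed to lie between two positive constants and to be uniformly continuous in the traces. The set $L$ may be any set without rank-one connections, or any bounded set. Friedrich and Solombrino represented the $\Gamma$-limit under an assumption on the convergence of Dirichlet minima, which they verified for rotations and skew-symmetric matrices in dimensions two and three under a monotonicity condition. We remove this assumption and show that it can fail. We also prove an integral representation theorem for arbitrary $L$ without continuity or coercivity, and we extend the convergence of minima for monotone energies to all dimensions.
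\end{abstract}

\maketitle

\section{Introduction}

Grains in a polycrystal, phases of immiscible fluids, and fragments of a brittle solid are all described by partitions whose energy is carried by the interfaces. For Caccioppoli partitions with finitely many labels, integral representation and $\Gamma$-convergence of such energies go back to {\sc Ambrosio and Braides} \cite{AB}; see \cite{BFLM,BCP} for later representation theorems. Partition problems also determine the surface term in limits of free-discontinuity functionals on $SBV$ \cite{Amb,BDV,CDSZ}.

A cracked body which stores no elastic energy moves each of its fragments rigidly \cite{CGP}. This leads to the space $\PR$ of \emph{piecewise rigid functions}
\begin{equation}\label{eq:u}
u(x)=\sum\nolimits_{j}(Q_jx+b_j)\chi_{P_j}(x),\qquad Q_j\in L,\quad b_j\in\R^d,
\end{equation}
where $(P_j)_j$ is a Caccioppoli partition of $\Omega\subset\R^d$, and to energies of the form
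\[
\F(u,A)=\int_{J_u\cap A}f(x,[u],\nu_u)\dd\Hd,\qquad 0<\alpha\le f\le\beta .
\]
The model cases are $L=SO(d)$ and $L=\R^{d\times d}_{\rm skew}$.

The theory of these functionals was initiated by {\sc Friedrich and Solombrino} \cite{FS}, for closed sets $L$ which have no rank-one connections and admit a locally bi-Lipschitz parametrization. They represent lower semicontinuous local functionals which are uniformly continuous in the jump \cite[Theorem 2.2]{FS}. From a sequence $(\F_n)_n$ they extract a $\Gamma$-limit $\F$. They show that $\F$ is an integral functional \emph{provided that} the Dirichlet minimum values, see \eqref{eq:m} below, satisfy
\begin{equation}\label{eq:cond}
\limsup_{n\to\infty}\m_{\F_n}(u,B_\eps(x))\le\m_\F(u,B_\eps(x))\le\sup_{0<r<\eps}\,\liminf_{n\to\infty}\m_{\F_n}(u,B_r(x))
\end{equation}
for all data and all balls \cite[Theorem 2.3]{FS}. They verify \eqref{eq:cond} in the two model cases, for $d=2,3$, under a monotonicity condition on the jump \cite[Theorem 7.6]{FS}.

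Later work treats lower semicontinuity \cite{FPS1}, phase-field approximation \cite{CFZ}, and stochastic homogenization \cite{DF}. In the last of these, {\sc Donnarumma and Friedrich} keep the monotonicity and the restriction $d=2,3$, which comes from the truncation method behind \eqref{eq:cond}. For piecewise constant functions, monotonicity is also assumed in \cite{CDSZ}, where the densities may be unbounded. The results \cite{CFS,FPS2} on $GSBD^p$ need no monotonicity, but they rely on cut-off constructions which leave the space $\PR$.

In this paper we prove the following, for every $d\ge2$.
\begin{itemize}
\item An integral representation holds for \emph{every} set $L$, with no continuity assumption and no lower bound. The density then depends on the two rigid motions which meet at the interface (Theorem \ref{th:rep}).
\item $\Gamma$-limits are integral functionals without \eqref{eq:cond} and without monotonicity, and their density is computed directly from $(\F_n)_n$ (Theorem \ref{th:gamma}). No parametrization of $L$ is needed. Rank-one connections are allowed as long as chains of them have bounded diameter. This covers, for instance, the martensitic wells $SO(d)U_1\cup\dots\cup SO(d)U_N$.
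\item Condition \eqref{eq:cond} can fail for every $L$ without rank-one connections (Example \ref{ex:fail}), so Theorem \ref{th:gamma} cannot be obtained by verifying it. Under monotonicity it holds in all dimensions, for a class of sets which includes both model cases (Theorem \ref{th:min}).
\end{itemize}
We do not treat unbounded densities. The geometrically linear multi-well sets with compatible wells are covered by Theorem \ref{th:rep}, but not by Theorem \ref{th:gamma}.

Let us describe the strategy. In \cite{FS}, two piecewise rigid functions are joined by interpolating their parameters and approximating the result by a piecewise constant function. We do not interpolate. Near a jump point, we cut out the two regions where a competitor is close to one of the traces, and we replace it on each region by a single rigid motion. The new function \emph{coincides} with the boundary datum outside a set of small volume, so it can be glued to the datum along a sphere. The same replacement shows that the cell formula is continuous in the traces. This gives the lower bound. For the upper bound we insert almost minimizers for $\F_n$ into many small balls. The resulting functions are close to the target in measure however large their values are, and so no compactness of almost minimizers is required. Finally, the truncation behind Theorem \ref{th:min} rests on an $L^1$ Hardy inequality, which takes the place of the low-dimensional decomposition in \cite[Appendix B]{FS}.

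Several ingredients are borrowed. The covering argument is that of the global method for relaxation \cite{BFLM}, in the form used in \cite[Section 5]{FS}. Cutting along level sets by the coarea formula is classical \cite{Amb,AB,BDV}, and cell formulas of the type \eqref{eq:gn} appear in \cite{CDSZ}. The two-component structure at jump points, and the idea of proving continuity by changing the value on one component, are in \cite{FS}. Truncating across a gap in the range follows \cite[Lemma 7.1]{FS} and \cite{Fr}.

Section \ref{sec:main} contains the setting and the statements, and Section \ref{sec:prelim} collects preliminaries. The fundamental estimate is proved in Section \ref{sec:fund}. Sections \ref{sec:rep} and \ref{sec:gamma} deal with integral representation and $\Gamma$-convergence. Section \ref{sec:ex} treats truncation, periodic homogenization, and counterexamples.

\section{The setting and main results}\label{sec:main}

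\textbf{Notation:} Let $d\ge2$ and let $\Omega\subset\R^d$ be open and bounded. Its open and Borel subsets form the families $\mathcal A(\Omega)$ and $\mathcal B(\Omega)$. Balls are open, $\omega_m$ is the volume of the unit ball of $\R^m$, and $H^\pm(x,\nu)=\{y:\pm\langle y-x,\nu\rangle>0\}$. For a matrix $Q$ we write $|Q|$ for the Frobenius norm and $s_1(Q)\ge s_2(Q)\ge\dots$ for the singular values. The symbol $\partial^*E$ denotes the essential boundary. The jump set $J_u$, its normal $\nu_u$, and the traces $u^\pm$ are defined by approximate limits in measure, and $[u]=u^+-u^-$. Inclusions hold up to $\Ld$-null sets, or up to $\Hd$-null sets in the case of interfaces.

\textbf{Set of rigid matrices:} Let $L\subset\R^{d\times d}$ be nonempty. We call two elements of $L$ \emph{equivalent} if they are equal or are joined by a finite chain in $L$ whose consecutive members differ by a matrix of rank one. For $\Gamma$-convergence we assume:
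\begin{itemize}
\item[(L)] there is $R\ge0$ such that every equivalence class has diameter at most $R$.
\end{itemize}
This holds with $R=0$ if $L$ has no rank-one connections, and it holds for every bounded $L$.

\textbf{Piecewise rigid functions:} Let $\mathcal R_L$ be the set of \emph{rigid motions} $x\mapsto Qx+b$ with $Q\in L$ and $b\in\R^d$. The space $\PR$ consists of the functions $u=\sum_jq_j\chi_{P_j}$, where $q_j\in\mathcal R_L$ and $(P_j)_j$ is a countable partition of $\Omega$ with $\sum_j\Hd(\Omega\cap\partial^*P_j)<\infty$. We always take the $q_j$ pairwise distinct and write $Q_j=\nabla q_j$. At $\Hd$-a.e.\ $x\in J_u$ exactly two components meet, see Section \ref{sec:prelim}. We denote by $q_u^\pm=q_u^\pm(x)\in\mathcal R_L$ the rigid motion on the side $\pm\nu_u(x)$. Its value at $x$ is $u^\pm(x)$.

\textbf{Functionals:} For $\F:\PR\times\mathcal B(\Omega)\to[0,\infty)$ we use the conditions of \cite{FS}. Here $0<\alpha\le\beta$, $c_0\ge1$, and $\sigma:[0,\infty)\to[0,\beta]$ is continuous and nondecreasing with $\sigma(0)=0$. On $J_u\cap J_v$ we choose $\nu_u=\nu_v$.
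\begin{itemize}
\item[(H$_1$)] $\F(u,\cdot)$ is a Borel measure.
\item[(H$_2$)] For open $A$, $\F(\cdot,A)$ is lower semicontinuous under convergence in measure on $\Omega$.
\item[(H$_3$)] For open $A$, $\F(u,A)=\F(v,A)$ whenever $u=v$ a.e.\ in $A$.
\item[(H$_4$)] $\alpha\Hd(J_u\cap S)\le\F(u,S)\le\beta\Hd(J_u\cap S)$ for all Borel sets $S$.
\item[(H$_5$)] $|\F(u,S)-\F(v,S)|\le\int_S\sigma(|[u]-[v]|)\dd\Hd$ for Borel sets $S\subset J_u\cap J_v$.
\item[(H$_5'$)] The same inequality holds with the integrand $\sigma(|u^+-v^+|+|u^--v^-|)$.
\item[(H$_6$)] $\F(v,S)\le\F(u,S)$ for Borel sets $S\subset J_u\cap J_v$ on which $c_0\le|[v]|\le c_0^{-1}|[u]|$.
\end{itemize}
We write (H$_4'$) for the upper bound in (H$_4$) alone. Clearly (H$_5$) implies (H$_5'$). The monotonicity (H$_6$) enters only in Theorem \ref{th:min}(ii).

\textbf{Main results:} For $u\in\PR$ and $A\in\mathcal A(\Omega)$ let
\begin{equation}\label{eq:m}
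\m_\F(u,A)=\inf\{\F(v,A):\ v\in\PR,\ v=u\text{ outside a compact subset of }A\}.
\end{equation}
For $p,q\in\mathcal R_L$ let $w_{x,p,q,\nu}$ be equal to $p$ on $H^+(x,\nu)$ and to $q$ on $H^-(x,\nu)$.

\begin{theorem}[Integral representation]\label{th:rep}
Let $L$ be arbitrary and let $\F$ satisfy {\rm(H$_1$)--(H$_3$)} and {\rm(H$_4'$)}. Then, for all $u\in\PR$ and $S\in\mathcal B(\Omega)$,
\[
\F(u,S)=\int_{J_u\cap S}g(x,q_u^+,q_u^-,\nu_u)\dd\Hd,\qquad
g(x,p,q,\nu):=\limsup_{\eps\to0}\frac{\m_\F(w_{x,p,q,\nu},B_\eps(x))}{\omega_{d-1}\eps^{d-1}}.
\]
If moreover {\rm(L)}, {\rm(H$_4$)}, and {\rm(H$_5'$)} hold, then for $p(x)\ne q(x)$ the value $g(x,p,q,\nu)$ depends on $p,q$ only through $p(x),q(x)$. Under {\rm(H$_5$)} it depends only on $p(x)-q(x)$.
\end{theorem}

The last assertion contains \cite[Theorem 2.2]{FS}. Given a sequence $(\F_n)_n$, we denote by $\F'(\cdot,A)$ and $\F''(\cdot,A)$ the $\Gamma$-liminf and the $\Gamma$-limsup of $\F_n(\cdot,A)$ on $\PR$, with respect to convergence in measure on $A$. We set $\m'=\liminf_n\m_{\F_n}$ and $\m''=\limsup_n\m_{\F_n}$. Throughout, a star stands for either one or two primes. Let
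\begin{equation}\label{eq:gn}
g^*(x,p,q,\nu)=\limsup_{\eps\to0}\frac{\m^*(w_{x,p,q,\nu},B_\eps(x))}{\omega_{d-1}\eps^{d-1}}.
\end{equation}
Fix $Q_0\in L$. For $a\ne b$ in $\R^d$ we take $p=Q_0(\cdot-x)+a$ and $q=Q_0(\cdot-x)+b$, and define
\[
u_{x,a,b,\nu}=w_{x,p,q,\nu},\qquad f^*(x,a,b,\nu)=g^*(x,p,q,\nu).
\]
If $0\in L$, one may take $Q_0=0$ and obtains the usual piecewise constant boundary data.

\begin{theorem}[$\Gamma$-convergence]\label{th:gamma}
Let $L$ satisfy {\rm(L)}. Let $(\F_n)_n$ satisfy {\rm(H$_1$)}, {\rm(H$_3$)}, {\rm(H$_4$)}, and {\rm(H$_5'$)} with the same $\alpha,\beta,\sigma$.

{\rm(i)} The functions $f'$ and $f''$ are Borel, do not depend on $Q_0$, take values in $[\alpha,\beta]$, and satisfy
\begin{equation}\label{eq:cont}
|f^*(x,a,b,\nu)-f^*(x,\tilde a,\tilde b,\nu)|\le\tfrac\beta\alpha\,\sigma(|a-\tilde a|+|b-\tilde b|).
\end{equation}
If the $\F_n$ satisfy {\rm(H$_5$)}, then $f'$ and $f''$ depend on $a,b$ only through $a-b$.

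{\rm(ii)} For all $u\in\PR$ and $A\in\mathcal A(\Omega)$,
\[
\int_{J_u\cap A}f'(x,u^+,u^-,\nu_u)\dd\Hd\le\F'(u,A)\le\F''(u,A)\le\int_{J_u\cap A}f''(x,u^+,u^-,\nu_u)\dd\Hd .
\]

{\rm(iii)} There is a subsequence along which $\F_n(\cdot,A)$ $\Gamma$-converges, for every $A\in\mathcal A(\Omega)$, to
\[
\F(u,A)=\int_{J_u\cap A}f''(x,u^+,u^-,\nu_u)\dd\Hd ,
\]
where $f''$ is computed along this subsequence. The limit satisfies {\rm(H$_1$)--(H$_4$)} and {\rm(H$_5'$)}, with modulus $\min\{\beta,\beta\sigma/\alpha\}$. It satisfies {\rm(H$_5$)} with this modulus if the $\F_n$ satisfy {\rm(H$_5$)}.
\end{theorem}

In particular, Theorem \ref{th:rep} applies to $\F$ and gives the cell formula in terms of $\m_\F$. Thus all conclusions of \cite[Theorems 2.3 and 7.6]{FS} hold without \eqref{eq:cond} and without (H$_6$). Concerning \eqref{eq:cond} itself, we have the following result.

\begin{theorem}[Convergence of minima]\label{th:min}
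Let $(\F_n)_n$ and $\F$ be as in Theorem \ref{th:gamma}{\rm(iii)}.

{\rm(i)} One has $\m''(u,A)\le\m_\F(u,A)$ for all $u\in\PR$ and $A\in\mathcal A(\Omega)$.

{\rm(ii)} Suppose that the $\F_n$ satisfy {\rm(H$_6$)} with the same $c_0$. Suppose that $L$ is closed, has no rank-one connections, and that for some $K_L>0$
\begin{equation}\label{eq:sv}
s_1(Q)\le K_L(1+s_2(Q))\qquad\text{for all }Q\in L.
\end{equation}
Then \eqref{eq:cond} holds for every $u\in\PR$ and every ball $B_\eps(x)\subset\Omega$.
\end{theorem}

Condition \eqref{eq:sv} holds for bounded sets, and for skew-symmetric matrices because these have $s_1=s_2$. Hence part (ii) covers $SO(d)$ and $\R^{d\times d}_{\rm skew}$ for all $d$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Caccioppoli partitions}
Let $u=\sum_jq_j\chi_{P_j}\in\PR$. By \cite[Theorems 3.59, 3.61, 4.17]{AFP}, $\Hd$-a.e.\ point $x\in\Omega$ is of one of two types. Either some $P_j$ has density one at $x$, or $x$ is an \emph{interface point}, at which two components $P_i,P_j$ blow up to complementary half-spaces. An interface point belongs to $J_u$ if and only if $q_i(x)\ne q_j(x)$. The set $\{q_i=q_j\}$ is $\Hd$-negligible unless $Q_i-Q_j$ has rank one. Therefore
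\begin{equation}\label{eq:kink}
\text{at $\Hd$-a.e.\ interface point outside $J_u$, the matrices $Q_i$ and $Q_j$ are equivalent.}
\end{equation}
The set $J_u$ is countably rectifiable and has finite measure. Hence, for $\Hd$-a.e.\ $x\in J_u$, the function $w_x:=w_{x,q_u^+(x),q_u^-(x),\nu_u(x)}$ satisfies
\begin{equation}\label{eq:blow}
\lim_{\eps\to0}\frac{\Ld(B_\eps(x)\cap\{u\ne w_x\})}{\eps^d}=0,\qquad
\lim_{\eps\to0}\frac{\Hd(J_u\cap B_\eps(x))}{\omega_{d-1}\eps^{d-1}}=1 .
\end{equation}
If $u,v\in\PR$ and $E$ has finite perimeter in $\Omega$, then $u\chi_E+v\chi_{\Omega\setminus E}\in\PR$.

Let $B\subset\Omega$ be a ball and let $z=\sum_jz_j\chi_{P_j}$ with uniformly bounded Lipschitz functions $z_j:B\to\R$. If $\nabla z\in L^1(B)$, the series converges in $BV(B)$ and $z\in SBV(B)$. If also $J_z\subset J_u$, the coarea formula \cite[Theorem 3.40]{AFP} gives
\begin{equation}\label{eq:coarea}
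\int_\R\Hd\big((B\cap\partial^*\{z>t\})\setminus J_u\big)\dd t\le\int_B|\nabla z|\dd x .
\end{equation}

We also use the Vitali--Besicovitch theorem \cite[Theorem 2.19]{AFP}. Let $\mu$ be a finite Borel measure. If a family of closed balls contains arbitrarily small balls centered at $\mu$-a.e.\ point of $A$, then a countable disjoint subfamily covers $\mu$-almost all of $A$.

\subsection{Dirichlet problems on balls}
In this subsection $L$ is arbitrary, and all functionals satisfy (H$_1$), (H$_3$), and (H$_4'$) with the same $\beta$.

\begin{lemma}[Gluing along a sphere]\label{lem:glue}
Let $B'=B_r(y)$ and let $B$ be a ball with $B_{r+\rho}(y)\subset B\subset\Omega$, where $\rho>0$. For $v,z\in\PR$ put $D=B\setminus B'$ and
\[
e=\Hd(J_z\cap D)+\rho^{-1}\Ld(\{v\ne z\}\cap D).
\]
Then
\begin{align}
\m_\F(z,B)&\le\F(v,B)+\beta e,\label{eq:glue1}\\
\m_\F(z,B)&\le\m_\F(v,B')+\beta\Hd(J_v\cap D)+\beta e.\label{eq:glue2}
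\end{align}
\end{lemma}

\begin{proof}
Let $N$ be the set of density points of the intersections of a component of $v$ with a component of $z$ carrying a different rigid motion. It agrees with $\{v\ne z\}$ up to a null set. By Fubini's theorem there is $t\in(r,r+\rho)$ such that $\Hd$-a.e.\ point of $\partial B_t(y)$ is a density point of a component of $v$ and of a component of $z$, and
\[
\Hd(N\cap\partial B_t(y))\le\rho^{-1}\Ld(N\cap D).
\]
The function equal to $v$ in $B_t(y)$ and to $z$ elsewhere is admissible for $\m_\F(z,B)$. On $\partial B_t(y)$ it jumps only at points of $N$. This gives \eqref{eq:glue1}.

If $\tilde v$ is admissible for $\m_\F(v,B')$, then $\tilde v=v$ near $D$, and so $\F(\tilde v,B)\le\F(\tilde v,B')+\beta\Hd(J_v\cap D)$. Applying \eqref{eq:glue1} to $\tilde v$ gives \eqref{eq:glue2}.
\end{proof}

The error terms in \eqref{eq:glue2} do not depend on $\F$, so that this inequality also holds for $\m'$ and $\m''$.

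\begin{lemma}[Blow-up at jump points]\label{lem:blow}
One has $0\le g^*\le\beta$, and $g^*(\cdot,p,q,\cdot)$ is Borel for all $p,q\in\mathcal R_L$. For $u\in\PR$ and $\Hd$-a.e.\ $x\in J_u$,
\begin{equation}\label{eq:mblow}
\limsup_{\eps\to0}\frac{\m^*(u,B_\eps(x))}{\omega_{d-1}\eps^{d-1}}=g^*(x,q_u^+,q_u^-,\nu_u).
\end{equation}
\end{lemma}

\begin{proof}
The upper bound follows by taking the datum as a competitor. Let $\phi(x,\nu,\eps)=\m^*(w_{x,p,q,\nu},B_\eps(x))$, and let $\bar\phi$ be its upper semicontinuous envelope in $(x,\nu)$. For $r<\eps<{\rm dist}(x,\partial\Omega)$ we apply \eqref{eq:glue2} with $v=w_{x,p,q,\nu}$, $B'=B_r(x)$, $z=w_{y,p,q,\eta}$, $B=B_\eps(y)$, and $\rho=(\eps-r)/2$. Letting $(y,\eta)\to(x,\nu)$, we find
\[
\phi(x,\nu,\eps)\le\bar\phi(x,\nu,\eps)\le\phi(x,\nu,r)+2\beta\omega_{d-1}(\eps^{d-1}-r^{d-1}).
\]
The ratio $r/\eps$ can be taken arbitrarily close to one, with $r$ rational. Hence $g^*(x,p,q,\nu)$ is the upper limit of $\bar\phi(x,\nu,\eps)/(\omega_{d-1}\eps^{d-1})$ along rational $\eps\to0$, and this is a Borel function.

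Let now $x$ satisfy \eqref{eq:blow}, and let $X,Y$ be the two sides of \eqref{eq:mblow}. For $s\in(0,1)$ we apply \eqref{eq:glue2} with $B=B_\eps(x)$, $B'=B_{s\eps}(x)$, $\rho=(1-s)\eps$, $z=u$, and $v=w_x$. By \eqref{eq:blow} we obtain $X\le s^{d-1}Y+2\beta(1-s^{d-1})$. Letting $s\to1$ gives $X\le Y$. Exchanging $u$ and $w_x$ gives $Y\le X$.
\end{proof}

Since $u$ involves only countably many rigid motions, the right-hand side of \eqref{eq:mblow} is $\Hd$-measurable on $J_u$. It does not depend on the orientation of $\nu_u$, because $w_{x,p,q,\nu}=w_{x,q,p,-\nu}$.

\section{Fundamental estimate for $PR_L(\Omega)$}\label{sec:fund}

Throughout this section we assume (L), and all functionals satisfy (H$_1$), (H$_3$), (H$_4$), and (H$_5'$) with the same $\alpha,\beta,\sigma$.

\subsection{Fundamental estimate}
The first lemma separates the region where a function is close to a constant, at the price of little new interface. The steep part of this region is left out, but its volume is small.

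\begin{lemma}[Choice of a level set]\label{lem:level}
Let $B\subset\Omega$ be a ball of radius $\eps$. Let $v\in\PR$, $a\in\R^d$, and $\tau,\Lambda>0$ with $\Lambda\ge2dR$.

{\rm(i)} There is a set $E\subset B$ of finite perimeter such that
\[
B\cap\{|v-a|\le\tau,\ |\nabla v|\le\Lambda\}\subset E\subset\{|v-a|\le2\tau\},\qquad
\Hd\big((B\cap\partial^*E)\setminus J_v\big)\le\frac{2\Lambda}{\tau}\Ld(B).
\]

{\rm(ii)} With a constant $C_d$ depending only on $d$,
\[
\Ld\big(B\cap\{|v-a|<\tau,\ |\nabla v|>\Lambda\}\big)\le C_d\frac{\tau}{\Lambda}\big(\Hd(J_v\cap B)+\eps^{d-1}\big).
\]
\end{lemma}

\begin{proof}
Write $v=\sum_jq_j\chi_{P_j}$.

(i) Let $G$ be the union of those $P_j$ for which $Q_j$ is equivalent to a matrix of norm at most $\Lambda$. On $G$ we have $|\nabla v|\le\Lambda+R\le2\Lambda$. Put $z=\min\{|v-a|,2\tau\}$ on $G$ and $z=2\tau$ elsewhere. Then $|\nabla z|\le2\Lambda$, and $J_z\subset J_v$ by \eqref{eq:kink}. By \eqref{eq:coarea}, the set $E=B\cap\{z\le t\}$ has the required properties for some $t\in(\tau,2\tau)$.

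(ii) Consider an equivalence class containing a matrix of norm larger than $\Lambda$. This matrix has an entry of modulus larger than $\Lambda/d$. Since $R\le\Lambda/(2d)$, there are indices $k,l$ and a sign $s$ such that $sQ_{kl}\ge\Lambda/(2d)$ for \emph{all} $Q$ in the class. We choose one such triple $(k,l,s)$ for each of these classes, and thereby divide them into at most $2d^2$ groups.

Fix a group, and let $I$ be the set of $j$ such that $Q_j$ belongs to one of its classes. Let $T(t)=\max\{-\tau,\min\{t,\tau\}\}$. We apply the Gauss--Green formula on $P_j\cap B$ to the Lipschitz function $T(q_j^k-a^k)$, where the superscript denotes the $k$-th component. Summation over $j\in I$ gives
\[
\frac{\Lambda}{2d}\sum_{j\in I}\Ld\big(P_j\cap B\cap\{|v^k-a^k|<\tau\}\big)
\le s\sum_{j\in I}\int_{\partial^*(P_j\cap B)}T(q_j^k-a^k)\,\langle n_j,e_l\rangle\dd\Hd ,
\]
where $n_j$ is the outer normal. The series converges absolutely. By \eqref{eq:kink}, at a.e.\ interface point of $B\setminus J_v$ either both adjacent indices are in $I$ or neither is. In the first case the two contributions cancel. The right-hand side is therefore at most $2\tau\Hd(J_v\cap B)+\tau\Hd(\partial B)$. It remains to sum over the groups.
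\end{proof}

Fix $x\in\Omega$, $\nu\in S^{d-1}$, and $p^\pm\in\mathcal R_L$ such that the values $a^\pm=p^\pm(x)$ are distinct. We set
\[
w=w_{x,p^+,p^-,\nu},\quad K=\max\nolimits_\pm|\nabla p^\pm|,\quad B=B_\eps(x),\quad\tau=\eps^{1/3},\quad\Lambda=\eps^{-1/3}.
\]
We take $\eps$ so small that
\begin{equation}\label{eq:small}
B\subset\Omega,\qquad\Lambda\ge\max\{K,2dR\},\qquad(K+1)\eps\le\tau<\tfrac14|a^+-a^-|.
\end{equation}

\begin{lemma}[Fundamental estimate]\label{lem:fund}
Let $\tilde p^\pm\in\mathcal R_L$, and put $\tilde K=\max_\pm|\nabla\tilde p^\pm|$ and $\Delta=|\tilde p^+(x)-a^+|+|\tilde p^-(x)-a^-|$. For every $v\in\PR$ there are disjoint sets $E^\pm\subset B$ of finite perimeter with
\begin{equation}\label{eq:E}
B\cap\{|v-a^\pm|\le\tau,\ |\nabla v|\le\Lambda\}\subset E^\pm,\qquad
\Hd\big((B\cap\partial^*E^\pm)\setminus J_v\big)\le2\omega_d\eps^{d-2/3},
\end{equation}
such that the function $\tilde v$ equal to $\tilde p^\pm$ on $E^\pm$ and to $v$ elsewhere satisfies
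\begin{equation}\label{eq:fund}
\F(\tilde v,B)\le\big(1+\alpha^{-1}\sigma(\Delta+4\tau+2\tilde K\eps)\big)\F(v,B)+4\beta\omega_d\eps^{d-2/3}.
\end{equation}
\end{lemma}

\begin{proof}
We take $E^\pm$ from Lemma \ref{lem:level}(i) with $a=a^\pm$. These sets are disjoint by \eqref{eq:small}, and \eqref{eq:E} holds. On $E^\pm$ we have
\[
|v-\tilde v|\le\delta^\pm:=2\tau+|\tilde p^\pm(x)-a^\pm|+\tilde K\eps .
\]
At a.e.\ point of $B\cap J_{\tilde v}\cap J_v$, each side lies, in the sense of density, in $E^+$, in $E^-$, or in the rest of $B$. The two sides cannot both lie in $E^+$ or both in $E^-$, since $\tilde v$ jumps. Hence $|v^+-\tilde v^+|+|v^--\tilde v^-|\le\delta^++\delta^-$. By (H$_5'$) and (H$_4$),
\[
\F(\tilde v,B\cap J_{\tilde v}\cap J_v)\le\F(v,B)+\sigma(\delta^++\delta^-)\,\alpha^{-1}\F(v,B).
\]
The remaining part of $B\cap J_{\tilde v}$ lies in $(\partial^*E^+\cup\partial^*E^-)\setminus J_v$, where we use (H$_4$) and \eqref{eq:E}.
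\end{proof}

\subsection{Consequences for the cell formula}

\begin{proposition}[Continuity in the traces]\label{prop:cont}
With the above notation,
\[
\alpha\le g^*(x,p^+,p^-,\nu),\qquad
g^*(x,\tilde p^+,\tilde p^-,\nu)\le\big(1+\alpha^{-1}\sigma(\Delta)\big)\,g^*(x,p^+,p^-,\nu).
\]
\end{proposition}

\begin{proof}
Let $v$ be admissible for $\m_{\F_n}(w,B)$ and apply Lemma \ref{lem:fund}. In a layer of $B$ along $\partial B$ we have $v=w$. By \eqref{eq:small} and \eqref{eq:E}, the sets $E^\pm$ coincide with $H^\pm(x,\nu)$ in this layer. Thus $\tilde v|_B$, extended by $\tilde w=w_{x,\tilde p^+,\tilde p^-,\nu}$, is admissible for $\m_{\F_n}(\tilde w,B)$. We take the infimum over $v$ in \eqref{eq:fund}, and let first $n\to\infty$ and then $\eps\to0$. Since $\eps^{d-2/3}=o(\eps^{d-1})$, this proves the second inequality.

Moreover, $\chi_{E^+}-\chi_{H^+(x,\nu)}$ has compact support in $B$, so $D\chi_{E^+}(B)=\omega_{d-1}\eps^{d-1}\nu$. Hence $\Hd(B\cap\partial^*E^+)\ge\omega_{d-1}\eps^{d-1}$, and \eqref{eq:E} yields
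\[
\F_n(v,B)\ge\alpha\Hd(J_v\cap B)\ge\alpha\big(\omega_{d-1}\eps^{d-1}-2\omega_d\eps^{d-2/3}\big).
\]
This proves the first inequality.
\end{proof}

\begin{proposition}[Local lower bound]\label{prop:lower}
Let $u\in\PR$. For $\Hd$-a.e.\ $x\in J_u$,
\[
g^*(x,q_u^+,q_u^-,\nu_u)\le\limsup_{\eps\to0}\frac{\F^*(u,B_\eps(x))}{\omega_{d-1}\eps^{d-1}}.
\]
\end{proposition}

\begin{proof}
Let $x$ satisfy \eqref{eq:blow}. We use the above notation with $p^\pm=\tilde p^\pm=q_u^\pm(x)$ and $\nu=\nu_u(x)$, so that $w=w_x$ and $\Delta=0$. Constants $C$ do not depend on $n$ and $\eps$. For small $\eps$ we have $\F^*(u,B)\le\beta\Hd(J_u\cap B)\le C\eps^{d-1}$. Choose $u_n\to u$ in measure on $B$ with
\[
\limsup\nolimits_n\F_n(u_n,B)\le\F^*(u,B)+\eps^d ,
\]
where in the case of $\F'$ we pass to a subsequence depending on $\eps$. By (H$_4$), $\Hd(J_{u_n}\cap B)\le C\eps^{d-1}$ for large $n$. Let $\tilde u_n$ be the function given by Lemma \ref{lem:fund} for $v=u_n$.

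Suppose that $y\in B\cap H^\pm(x,\nu)$ satisfies $u(y)=w(y)$ and $|u_n(y)-u(y)|<\eps$. Then $|u_n(y)-a^\pm|<(K+1)\eps\le\tau$. If also $|\nabla u_n(y)|\le\Lambda$, then $\tilde u_n(y)=w(y)$ by \eqref{eq:E}. By Lemma \ref{lem:level}(ii), applied with $(K+1)\eps$ in place of $\tau$, the points $y$ of this kind with $|\nabla u_n(y)|>\Lambda$ have measure at most $C\eps^{d+1/3}$. Consequently, by \eqref{eq:blow},
\[
\limsup\nolimits_n\Ld(B\cap\{\tilde u_n\ne w\})\le\Ld(B\cap\{u\ne w\})+C\eps^{d+1/3}=o(\eps^d).
\]
Fix $s\in(0,1)$. We apply \eqref{eq:glue1} with $v=\tilde u_n$, $z=w$, $B'=B_{s\eps}(x)$, and $\rho=(1-s)\eps$. Together with \eqref{eq:fund}, this gives
\[
\m^*(w,B)\le\F^*(u,B)+\beta\omega_{d-1}(1-s^{d-1})\eps^{d-1}+o(\eps^{d-1}).
\]
We divide by $\omega_{d-1}\eps^{d-1}$, and let $\eps\to0$ and then $s\to1$.
\end{proof}

\section{Integral representation in $PR_L(\Omega)$}\label{sec:rep}

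The following construction serves for both Theorem \ref{th:rep} and Theorem \ref{th:gamma}.

\begin{proposition}[Upper bound]\label{prop:upper}
Let $L$ be arbitrary, and let $(\F_n)_n$ satisfy {\rm(H$_1$)}, {\rm(H$_3$)}, and {\rm(H$_4'$)} with the same $\beta$. Let $u\in\PR$ and $A\in\mathcal A(\Omega)$. Then there are $u_n\in\PR$, each equal to $u$ outside a compact subset of $A$, such that $\Ld(\{u_n\ne u\})\to0$ and
\[
\limsup_{n\to\infty}\F_n(u_n,A)\le\int_{J_u\cap A}g''(x,q_u^+,q_u^-,\nu_u)\dd\Hd .
\]
\end{proposition}

\begin{proof}
Let $\mu=\Hd\lfloor J_u$, let $h$ be the integrand, and fix $\delta>0$. Let $x\in A$ be a Lebesgue point of $h$ with respect to $\mu$ at which \eqref{eq:blow} and \eqref{eq:mblow} hold. For all small $\eps$, apart from countably many values, the ball $B=B_\eps(x)$ satisfies
\[
\overline B\subset A,\qquad\mu(\partial B)=0,\qquad\Ld(B)\le\delta\mu(B),\qquad\m''(u,B)\le\int_B(h+\delta)\dd\mu .
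\]
By the Vitali--Besicovitch theorem there are finitely many such balls $B^1,\dots,B^N$, with disjoint closures, for which $\mu(A\setminus\bigcup_iB^i)\le\delta$. In each $B^i$ we replace $u$ by a competitor which realizes $\m_{\F_n}(u,B^i)$ up to $1/n$. The resulting function $u_n^\delta\in\PR$ equals $u$ outside a compact subset of $\bigcup_iB^i$. Hence
\[
\Ld(\{u_n^\delta\ne u\})\le\delta\mu(A),\qquad
\limsup_{n\to\infty}\F_n(u_n^\delta,A)\le\sum_{i=1}^N\m''(u,B^i)+\beta\delta\le\int_A(h+\delta)\dd\mu+\beta\delta .
\]
A diagonal argument with $\delta=\delta_n\to0$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rep}]
Consider the constant sequence $\F_n=\F$, for which $g'=g''=g$. Let $\mu$ and $h$ be as in the previous proof. By (H$_1$) and (H$_4'$), $\F(u,\cdot)$ has a density $\theta$ with respect to $\mu$. Since $\m_\F(u,B)\le\F(u,B)$ for all balls $B$, formulas \eqref{eq:blow} and \eqref{eq:mblow} and the differentiation of measures give $h\le\theta$ $\mu$-a.e. On the other hand, (H$_2$) and Proposition \ref{prop:upper} give $\int\theta\dd\mu=\F(u,\Omega)\le\int h\dd\mu$. Hence $h=\theta$ $\mu$-a.e.

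Under (L), (H$_4$), and (H$_5'$), Proposition \ref{prop:cont} with $\Delta=0$, applied in both directions, shows that $g(x,p,q,\nu)$ depends on $p,q$ only through $p(x),q(x)$. Under (H$_5$) we have $\F(v+c,\cdot)=\F(v,\cdot)$ for all $c\in\R^d$. Thus $g$ is unchanged when the same constant is added to $p$ and $q$.
\end{proof}

\section{$\Gamma$-convergence results for functionals on $PR_L(\Omega)$}\label{sec:gamma}

\begin{proof}[Proof of Theorem \ref{th:gamma}]
\emph{Step 1 (Properties of the densities):} By Proposition \ref{prop:cont} with $\Delta=0$,
\begin{equation}\label{eq:fg}
g^*(x,p,q,\nu)=f^*(x,p(x),q(x),\nu)\qquad\text{whenever }p(x)\ne q(x).
\end{equation}
In particular, $f^*$ does not depend on $Q_0$. The same proposition and the bound $g^*\le\beta$ give $\alpha\le f^*\le\beta$ and \eqref{eq:cont}. The function $f^*(x,Q_0x+a,Q_0x+b,\nu)$ is Borel in $(x,\nu)$ by Lemma \ref{lem:blow}, and it is continuous in $(a,b)$. It is therefore jointly Borel, and so is $f^*$. Under (H$_5$), every $\F_n$ is invariant under the addition of constants, so $f^*(x,a,b,\nu)=f^*(x,a-b,0,\nu)$. This proves (i).

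\emph{Step 2 (From local to global lower bounds):} Fix $u\in\PR$ and let $\mu=\Hd\lfloor J_u$. We claim that every bounded $\mu$-measurable function $h\ge0$ with
\begin{equation}\label{eq:h}
h(x)\le\limsup_{\eps\to0}\frac{\F'(u,B_\eps(x))}{\omega_{d-1}\eps^{d-1}}\qquad\text{for $\mu$-a.e.\ }x
\end{equation}
satisfies $\int_Ah\dd\mu\le\F'(u,A)$ for all $A\in\mathcal A(\Omega)$. By its definition, $\F'(u,\cdot)$ is increasing, and it is superadditive on disjoint open sets.

Fix $\delta>0$. By \eqref{eq:blow} and \eqref{eq:h}, $\mu$-a.e.\ $x\in A$ is the center of arbitrarily small balls $B$ with $\overline B\subset A$ and $\int_B(h-\delta)\dd\mu\le\F'(u,B)$. Since $\F'(u,\cdot)$ is increasing, we can enlarge the radii slightly so that also $\mu(\partial B)=0$. Countably many disjoint balls $B^i$ of this kind cover $\mu$-almost all of $A$. Hence
\[
\int_A(h-\delta)\dd\mu\le\sum\nolimits_i\F'(u,B^i)\le\F'(u,A),
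\]
and the claim follows as $\delta\to0$.

By Proposition \ref{prop:lower} and \eqref{eq:fg}, the function $h=f'(\cdot,u^+,u^-,\nu_u)$ satisfies \eqref{eq:h}. This gives the first inequality in (ii). The last one follows from Proposition \ref{prop:upper} and \eqref{eq:fg}.

\emph{Step 3 (Compactness):} Convergence in measure on a ball is induced by a separable metric. By the compactness of $\Gamma$-convergence \cite[Theorem 8.5]{DM} and a diagonal argument, there is a subsequence for which $\F'(\cdot,B)=\F''(\cdot,B)$ on all balls $B\subset\Omega$ with rational center and radius. From now on, all quantities refer to this subsequence. For $s<1$, such a ball lies between $B_{s\eps}(x)$ and $B_\eps(x)$. Therefore
\[
\F''(u,B_{s\eps}(x))\le\F'(u,B_\eps(x)).
\]
We combine this with Proposition \ref{prop:lower} for $\F''$ and let $s\to1$. It follows that $h=f''(\cdot,u^+,u^-,\nu_u)$ also satisfies \eqref{eq:h}. By Step 2 and (ii),
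\[
\int_Ah\dd\mu\le\F'(u,A)\le\F''(u,A)\le\int_Ah\dd\mu\qquad\text{for all }A\in\mathcal A(\Omega).
\]
This is the asserted $\Gamma$-convergence. Property (H$_2$) holds because $\Gamma$-limits are lower semicontinuous. The other properties of $\F$ follow from the integral formula and (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:min}{\rm(i)}]
Let $v$ be admissible for $\m_\F(u,A)$. The functions $v_n$ which Proposition \ref{prop:upper} provides for $v$ are admissible for $\m_{\F_n}(u,A)$. Thus $\m''(u,A)\le\limsup_n\F_n(v_n,A)\le\F(v,A)$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Truncation}
In this subsection $L$ has no rank-one connections and satisfies \eqref{eq:sv}.

\begin{lemma}[Hardy inequality]\label{lem:hardy}
Let $P\subset\R^d$ be a bounded set of finite perimeter, and let $q\in\mathcal R_L$ have gradient $Q$. Then
\[
\int_P\frac{s_1(Q)}{\max\{1,|q|\}}\dd y\le2K_L\big(\Ld(P)+\Hd(\partial^*P)\big).
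\]
\end{lemma}

\begin{proof}
If $s_2(Q)\le1$, then $s_1(Q)\le2K_L$ and the claim is clear. Otherwise $s_1(Q)\le2K_Ls_2(Q)$. By the singular value decomposition, there are a point $y_0$ and an orthogonal projection $\pi$ of rank two such that $|q(y)|\ge s_2(Q)|\pi(y-y_0)|$ for all $y$. For $\eta>0$, the vector field $\pi(y-y_0)(\eta+|\pi(y-y_0)|^2)^{-1/2}$ has norm at most one, and its divergence is at least $(\eta+|\pi(y-y_0)|^2)^{-1/2}$. The Gauss--Green formula and the limit $\eta\to0$ give
\[
\int_P|\pi(y-y_0)|^{-1}\dd y\le\Hd(\partial^*P),
\]
which proves the claim.
\end{proof}

\begin{lemma}[Truncation]\label{lem:trunc}
Let $B\subset\Omega$ be a ball and let $\theta,\lambda>0$. There is $\lambda'=\lambda'(\theta,\lambda,B,L,c_0)$ with the following property. For every $v\in\PR$ there is $\hat v\in\PR$ such that $\hat v=v$ on $\{|v|\le\lambda\}\cup(\Omega\setminus B)$, $|\hat v|\le\lambda'$ on $B$, and
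\[
\F(\hat v,B)\le\F(v,B)+\beta\theta\big(1+\Hd(J_v\cap B)\big)
\]
for every $\F$ satisfying {\rm(H$_1$)}, {\rm(H$_4$)}, {\rm(H$_5'$)}, and {\rm(H$_6$)}.
\end{lemma}

\begin{proof}
Put $N=1+\Hd(J_v\cap B)$ and $\gamma=2c_0+1\ge3$. Fix $T_0$ with $e^{T_0}\ge\max\{\lambda,4c_0,4\sup_B|Q_0y|\}$, and let $T>0$. Since $L$ has no rank-one connections, the components of $v$ satisfy
\[
\sum\nolimits_j\Hd(\partial^*(P_j\cap B))\le2\Hd(J_v\cap B)+\Hd(\partial B).
\]
By Lemma \ref{lem:hardy}, the function $z=\min\{\log\max\{1,|v|\},T_0+T\}$ has $\int_B|\nabla z|\le CN$, where $C$ depends only on $B$ and $K_L$.

For $s\in\R$ let $E_s=B\cap\{|v|>e^s\}$. Let $Z_s$ be the set of points of $J_v\cap B$ at which $|v^+|$ or $|v^-|$ lies in $[e^s/\gamma,\gamma e^s]$. Each point belongs to $Z_s$ for a set of $s$ of length at most $4\log\gamma$. Together with \eqref{eq:coarea}, this gives
\[
\int_{T_0}^{T_0+T}\Big(\Hd\big((B\cap\partial^*E_s)\setminus J_v\big)+\Hd(Z_s)\Big)\dd s\le(C+4\log\gamma)N .
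\]
We take $T=(C+4\log\gamma)/\theta$ and choose $s\in(T_0,T_0+T)$ at which the integrand is at most $\theta N$. With $t=e^s$, we define $\hat v(y)=Q_0y+te_1$ on $E_s$ and $\hat v=v$ elsewhere. On $E_s$ we have $\frac34t\le|\hat v|\le\frac54t$, so that we can take $\lambda'=\frac54e^{T_0+T}$.

The part of $J_{\hat v}\cap B$ contained in $(\partial^*E_s\setminus J_v)\cup Z_s$ has energy at most $\beta\theta N$. Almost every other point of $J_{\hat v}\cap B$ lies in $J_v$, and there each trace of $v$ has modulus either less than $t/\gamma$ or greater than $\gamma t$. The traces cannot both be large, since $\hat v$ would then not jump. Where both are small, $\hat v$ and $v$ have the same traces, and hence the same energy by (H$_5'$). Where exactly one is large, we have
\[
c_0\le\tfrac14t\le|[\hat v]|\le2t,\qquad|[v]|\ge\gamma t-\tfrac13t\ge2c_0t .
\]
On this set the energy does not increase, by (H$_6$).
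\end{proof}

\begin{proof}[Proof of Theorem \ref{th:min}{\rm(ii)}]
Write $B_r=B_r(x)$ and $\mu=\Hd\lfloor J_u$, and let $r<\eps$.

\emph{Step 1 (Bounded data):} We show that, for bounded $u$,
\begin{equation}\label{eq:bdd}
\m_\F(u,B_\eps)\le\m'(u,B_r)+\beta\mu(B_\eps\setminus B_r).
\end{equation}
Along a subsequence, choose $v_n$ admissible for $\m_{\F_n}(u,B_r)$ with $\F_n(v_n,B_r)\to\m'(u,B_r)$. Then $\Hd(J_{v_n}\cap B_\eps)$ is bounded. Lemma \ref{lem:trunc} on $B_\eps$, with $\lambda>\|u\|_\infty$, gives uniformly bounded functions $\hat v_n$, equal to $u$ outside $B_r$, with
\[
\limsup\nolimits_n\F_n(\hat v_n,B_\eps)\le\m'(u,B_r)+\beta\mu(B_\eps\setminus B_r)+C\theta .
\]
Here $C$ does not depend on $\theta$.

We now argue as in \cite[Lemma 3.3]{FS}. The partitions of $B_\eps$ associated with $\hat v_n$ have bounded total perimeter. When their components are ordered by volume, they converge in measure along a subsequence to a Caccioppoli partition \cite[Theorem 4.19, Remark 4.20]{AFP}. On components whose volume does not tend to zero, the bound on $\hat v_n$ controls the coefficients of the rigid motions. Since $L$ is closed, a further subsequence of $\hat v_n$ converges in measure to some $v\in\PR$, with $v=u$ outside $B_r$. Thus
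\[
\m_\F(u,B_\eps)\le\F(v,B_\eps)\le\liminf\nolimits_n\F_n(\hat v_n,B_\eps),
\]
and \eqref{eq:bdd} follows as $\theta\to0$.

\emph{Step 2 (General data):} Let $u_k$ be equal to $u$ on $P_1\cup\dots\cup P_k$ and to $q_1$ elsewhere. Then $u_k$ is bounded, $J_{u_k}\subset J_u$, and $\Ld(\{u_k\ne u\})\to0$. Fix $r<r_1<r_2<\eps$. By \eqref{eq:glue2} and \eqref{eq:bdd}, as $k\to\infty$,
\begin{align*}
\m_\F(u,B_\eps)&\le\m_\F(u_k,B_{r_2})+2\beta\mu(B_\eps\setminus B_{r_2})+o(1),\\
\m_\F(u_k,B_{r_2})&\le\m'(u_k,B_{r_1})+\beta\mu(B_{r_2}\setminus B_{r_1}),\\
\m'(u_k,B_{r_1})&\le\m'(u,B_r)+2\beta\mu(B_{r_1}\setminus B_r)+o(1).
\end{align*}
Hence $\m_\F(u,B_\eps)\le\m'(u,B_r)+2\beta\mu(B_\eps\setminus B_r)$. Letting $r\uparrow\eps$ gives the second inequality in \eqref{eq:cond}. The first one is part (i).
\end{proof}

\subsection{Periodic homogenization}
Let $L\ni0$ be a cone without rank-one connections, such as $\R^{d\times d}_{\rm skew}$, and take $Q_0=0$. Let $h:\R^d\times\R^d\times S^{d-1}\to[\alpha,\beta]$ be Borel and $\mathbb Z^d$-periodic in the first variable, with
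\[
h(y,\xi,\nu)=h(y,-\xi,-\nu),\qquad|h(y,\xi,\nu)-h(y,\tilde\xi,\nu)|\le\sigma(|\xi-\tilde\xi|).
\]
Denote by $\mathcal E$ the surface integral with density $h(y,[u],\nu_u)$. In the periodic case, the following statement removes the restriction on the dimension and the monotonicity from the homogenization theorem for $\R^{d\times d}_{\rm skew}$ in \cite{DF}.

\begin{corollary}[Homogenization]
For $\xi\ne0$ and $\nu\in S^{d-1}$, the limit
\[
h_{\rm hom}(\xi,\nu)=\lim_{T\to\infty}M(y,T),\qquad M(y,T):=\frac{\m_{\mathcal E}(u_{y,\xi,0,\nu},B_T(y))}{\omega_{d-1}T^{d-1}},
\]
exists uniformly in $y$ and does not depend on $y$. If $\delta_n\to0^+$, the functionals with densities $h(x/\delta_n,[u],\nu_u)$ $\Gamma$-converge, on every $A\in\mathcal A(\Omega)$, to $\int_{J_u\cap A}h_{\rm hom}([u],\nu_u)\dd\Hd$.
\end{corollary}

\begin{proof}
Let $\ell=\liminf_{T\to\infty}\inf_yM(y,T)$. By periodicity, any two centers may be assumed to have distance at most $\sqrt d$. Then \eqref{eq:glue2} with $\rho=\sqrt T$ gives
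\[
\sup\nolimits_yM(y,T+2\sqrt T)\le\inf\nolimits_yM(y,T)+O(T^{-1/2}).
\]
Thus, for $\eta>0$, the set $\mathcal T$ of radii $T$ with $\sup_yM(y,T)\le\ell+\eta$ is unbounded.

Every sufficiently large $(d-1)$-dimensional disc contains finitely many disjoint discs with radii in $\mathcal T$ which cover all but a fraction $\eta$ of it. To see this, fill a fixed fraction of the uncovered part with equal discs, and repeat this finitely many times, each time with a much smaller radius in $\mathcal T$. We apply this to the jump set of $u_{y,\xi,0,\nu}$ in $B_T(y)$ and insert almost minimizers into the corresponding balls. We obtain $\sup_yM(y,T)\le\ell+\eta+\beta\eta$ for large $T$. Hence the limit exists uniformly and equals $\ell$.

Since $L$ is a cone, a change of variables shows that the normalized minimum value of the $n$-th functional on $B_\eps(x)$ equals $M(x/\delta_n,\eps/\delta_n)$. Therefore $f'=f''=h_{\rm hom}$, and Theorem \ref{th:gamma}(ii) applies.
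\end{proof}

\subsection{Counterexamples}
We use the slicing theory of $BV$ functions \cite[Section 3.11]{AFP}, applied to the components of a partition.

\begin{example}[Failure of \eqref{eq:cond}]\label{ex:fail}
Let $L$ be any set without rank-one connections. Let $\Omega=B_3(0)$, $\Sigma=\partial B_1(0)$, and $0<\alpha<\omega_{d-1}/(d\omega_d)$. The functionals $\F_n$ with densities
\[
f_n(x,\xi)=1-(1-\alpha)\chi_\Sigma(x)\min\{1,(|\xi|-n)^+\},\qquad\xi=[u],
\]
satisfy (H$_1$) and (H$_3$)--(H$_5$) uniformly, with $\beta=1$. We claim that their $\Gamma$-limit is $\F(u,A)=\Hd(J_u\cap A)$.

Let $x\notin\Sigma$, or let $x\in\Sigma$ and $\nu=\pm x$. For every $u$, these two cases cover $\Hd$-almost all of $J_u$. For small $\eps$, each line parallel to $\nu$ meets $\Sigma\cap B_\eps(x)$ at most once. Let $v$ be a competitor with datum $u_{x,a,b,\nu}$ in $B_\eps(x)$, and let $n\ge|a-b|$. On almost every such line through the ball, the rigid motion of $v$ has to change, and it changes only at points of $J_v$. So either the line meets $J_v\setminus\Sigma$ in the ball, or there is a single jump, of modulus $|a-b|$. In both cases the line contains a jump point where $f_n=1$. Projecting along $\nu$ gives $\F_n(v,B_\eps(x))\ge\omega_{d-1}\eps^{d-1}$. The claim now follows from Theorem \ref{th:gamma}(ii).

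For $w=u_{0,e_1,0,e_d}$, the same slicing argument gives $\m_\F(w,B_2(0))=2^{d-1}\omega_{d-1}$. For $r\le1$ we have $\m_{\F_n}(w,B_r(0))\le\omega_{d-1}$. For $1<r<2$ we replace $w$ in $B_1(0)$ by $Q_0y+(n+2)e_1$ and obtain
\[
\m_{\F_n}(w,B_r(0))\le(2^{d-1}-1)\omega_{d-1}+\alpha d\omega_d<2^{d-1}\omega_{d-1}.
\]
Hence the second inequality in \eqref{eq:cond} fails, along every subsequence.
\end{example}

\begin{example}[Continuity cannot be dropped in Theorem \ref{th:gamma}]
This example is related to \cite[Remark 4.4]{FS}. Let $d=2$, $L=\{0\}$, $\Omega=(-1,1)^2$, and $\xi_n^\pm=e_1\pm e_2/n$. Put $f_n(x,\xi)=1$ if $\pm x_1>0$ and $\xi\in\{\xi_n^\pm,-\xi_n^\pm\}$, and $f_n=2$ otherwise. For $u=e_1\chi_{\{x_2>0\}}$, the sequences $\xi_n^\pm\chi_{\{x_2>0\}}$ and the constant sequence give
\[
\F''(u,\Omega\cap\{\pm x_1>0\})\le1,\qquad\F''(u,\Omega\cap\{|x_1|<\delta\})\le4\delta .
\]
We show that $\F'(u,\Omega)>2$, so that no $\Gamma$-limit is subadditive.

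Otherwise, along a subsequence, there are $u_n\to u$ in measure with $\limsup_n\F_n(u_n,\Omega)\le2$. Outside a set of lines of vanishing measure, every vertical line meets $J_{u_n}$. Thus $\int_{J_{u_n}}|\langle\nu_{u_n},e_2\rangle|\dd\mathcal H^1\ge2-o(1)$. Comparison with the energy shows that this integral tends to $2$, that $\int_{J_{u_n}}|\langle\nu_{u_n},e_1\rangle|\dd\mathcal H^1\to0$, and that the part of $J_{u_n}$ where $f_n=2$ has vanishing length. So most horizontal lines carry no jump, and most vertical lines carry exactly one jump, at which $f_n=1$.

For large $n$ we can therefore choose a rectangle, with one vertex in each quadrant and with sides on such lines, such that $u_n$ is close to $e_1$ on the top side and close to $0$ on the bottom side. The difference of these two constant values must equal both $\xi_n^+$ and $\xi_n^-$, which is impossible.
\end{example}

\begin{example}[Assumption (L) cannot be dropped in Theorem \ref{th:gamma}]
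Let $L=\{t\,e_1\otimes e_1:t\in\R\}$, $\Omega=(-1,1)^d$, and $\F_n(u,A)=\Hd(J_u\cap A)$. The function $e_1\chi_{\{x_1>0\}}$ is the limit in measure of the continuous functions $\min\{1,nx_1^+\}\,e_1\in\PR$. Hence the $\Gamma$-limit violates the lower bound in (H$_4$).
\end{example}

\end{document}
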